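\documentclass[11pt]{amsart}
\usepackage[a4paper,text={14.5cm,23cm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm(\arabic*)}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lie}{\mathfrak{g}}
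\newcommand{\dashto}{\dashrightarrow}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\title{Lifting plane Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Following Demazure \cite{Demazure}, the plane Cremona group $\Bir_A(\p^2)$ can be defined over any ring $A$: its elements are the birational maps of $\p^2_A$ that induce a birational map on every fiber. This functor gives the notion of an algebraic family of Cremona transformations \cite{Serre,BlancFurter}, and it allows one to reduce a transformation modulo an ideal. In this paper we ask which Cremona transformations over $A/I$ come from Cremona transformations over $A$.

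Two cases stand out. For $A=\Z$, this is the strong approximation problem for the Cremona group. For $A=\CC[[t]]$ and $I=(t^2)$, it is the problem of finding the vector fields that are tangent to the Cremona group. Every rational vector field on the plane is an element of $\Bir_{\CC[t]/(t^2)}(\p^2)$, but it need not be the velocity of an algebraic family.

For polynomial automorphisms in characteristic zero, the only obstruction is the Jacobian. This goes back to Anick's approximation theorem \cite{Anick}, and was proved in the present form by van den Essen, Maubach and V\'en\'ereau \cite{EMV}. Over the real numbers, Koll\'ar and Mangolte approximate all diffeomorphisms of the projective plane by Cremona transformations \cite{KollarMangolte}. To our knowledge, the image of the reduction map for the Cremona group has not been determined in either of the two cases above.

\bigskip
The paper has three parts. In Section~\ref{sec:degenerations} we find an obstruction to lifting, by studying degenerations of plane curves. In Section~\ref{sec:fields} we show that it is the only obstruction when the residue field is algebraically closed. Section~\ref{sec:integers} is about the integers. Definitions are collected in Section~\ref{sec:preliminaries}. Here are the results.

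\bigskip
Let $R$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $\kk$, and write $R_m=R/(\pi^m)$. We make no assumption on the characteristic of $K$ or $\kk$.

Over a field, a birational map of the plane is defined outside finitely many points. Over $R_m$ with $m\geq2$, it can be undefined along a whole curve of $\p^2_\kk$, which we call a \emph{base curve}. An irreducible plane curve over an algebraically closed field is \emph{rectifiable} if some Cremona transformation sends it birationally onto a line. We write $\sigma\colon[x:y:z]\mapsto[yz:xz:xy]$.

\begin{theorem}\label{thm:lifting}
Assume that $\kk$ is algebraically closed. For $m\geq1$ and $\varphi\in\Bir_{R_m}(\p^2)$, the following are equivalent:
\begin{enumerate}
\item\label{it:lifts} $\varphi$ is the reduction of an element of $\Bir_R(\p^2)$;
\item\label{it:generated} $\varphi$ lies in the group generated by $\PGL_3(R_m)$ and $\sigma$;
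\item\label{it:base} every base curve of $\varphi$ is rectifiable.
\end{enumerate}
\end{theorem}

For $m=1$ there are no base curves, and the statement is the theorem of Noether and Castelnuovo, which we use in the proof. For $m\geq2$ their theorem fails over $R_m$, and \ref{it:base} describes the subgroup that is generated by the classical generators.

\begin{example}\label{ex:nonliftable}
Let $m\geq2$, and let $f\in R[x,y]$ reduce to the equation of an irreducible curve $C$. The map
\[(x,y)\mapsto\Bigl(x,\;y+\frac{\pi}{f(x,y)}\Bigr)\]
lies in $\Bir_{R_m}(\p^2)$, and $C$ is its only base curve in the affine plane. So it lifts to $R$ exactly when $C$ is rectifiable. It does not lift if $C$ is a smooth cubic. It is not enough that $C$ be rational: a complex sextic with ten nodes is not rectifiable \cite{KumarMurthy}.
\end{example}

In equal characteristic, the case $m=2$ gives the tangent space.

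\begin{corollary}\label{cor:Lie}
Let $\kk$ be an algebraically closed field. A rational vector field on $\p^2_\kk$ is the velocity at the identity of a family of Cremona transformations parametrized by a smooth curve if and only if all its polar curves are rectifiable. These vector fields form the Lie algebra $\Der_\kk(\mathcal A)$, where $\mathcal A$ is obtained from $\kk[x,y]$ by inverting the equations of all rectifiable curves.
\end{corollary}

The obstruction comes from the following statement on plane curves. By the \emph{specialization} of a curve in $\p^2_K$ we mean the special fiber of its closure in $\p^2_R$.

\begin{theorem}\label{thm:specialization}
Assume that $\kk$ is algebraically closed. Let $D\subset\p^2_K$ be a geometrically irreducible curve that is rectifiable over $\overline K$. Then every irreducible component of the specialization of $D$ is rectifiable.
\end{theorem}

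It is classical that these components are rational. Rectifiability is a property of the embedding, and over $\CC$ it can be detected by the vanishing of adjoint linear systems, by the criterion of Coolidge, Mohan Kumar and Murthy \cite{KumarMurthy}. We do not use this criterion, and we allow the specialization to be reducible, non-reduced and arbitrarily singular. Degenerations in which the degree of a Cremona transformation drops were studied in \cite{BlancFurter,BlancCalabri}. In such a degeneration the three defining polynomials acquire a common factor. By Theorems~\ref{thm:lifting} and~\ref{thm:specialization}, the irreducible curves that can occur in such a factor are exactly the rectifiable ones.

\bigskip
Over the integers we obtain:

\begin{theorem}\label{thm:integers}
Let $N\geq2$. The reduction map $\Bir_\Z(\p^2)\to\Bir_{\Z/N\Z}(\p^2)$ is surjective if and only if $N$ is squarefree.
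\end{theorem}

In particular, each plane Cremona transformation over $\F_p$ is the reduction of one over $\Q$ that has good reduction at every prime.

Two questions are left open. When $\kk$ is not algebraically closed, condition~\ref{it:base} over $\overline\kk$ is still necessary, but we do not determine the image of the reduction map; so Theorem~\ref{thm:integers} does not describe the image when $N$ has a square factor. Also, our arguments are specific to the plane, and we do not decide whether every birational map of $\p^n_{\F_p}$ with $n\geq3$ lifts to characteristic zero.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Birational maps over a ring}

In this text, $A$ is a field, a discrete valuation ring, $\Z$, or a quotient of one of these. Write $A(x,y)$ for the localization of $A[x,y]$ at all polynomials whose coefficients generate the unit ideal of $A$. We use the following description of $\Bir_A(\p^2)$: an element $\varphi$ is given by an $A$-algebra automorphism $\varphi^*$ of $A(x,y)$. A ring homomorphism $A\to A'$ induces a group homomorphism $\Bir_A(\p^2)\to\Bir_{A'}(\p^2)$.

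The ring $R(x,y)=R[x,y]_{(\pi)}$ is a discrete valuation ring of $K(x,y)$ with residue field $\kk(x,y)$. If $\Phi\in\Bir_K(\p^2)$ is such that $\Phi^*x$ and $\Phi^*y$ lie in $R(x,y)$ and have algebraically independent reductions, then $\Phi\in\Bir_R(\p^2)$. Indeed, $\Phi^*$ sends $R(x,y)$ into itself, and an inclusion between two discrete valuation rings of the same field is an equality.

By Gauss's lemma, $\Bir_\Z(\p^2)$ is the intersection in $\Bir_\Q(\p^2)$ of the groups $\Bir_{\Z_{(\ell)}}(\p^2)$, where $\ell$ runs over all primes. Each element of $\Bir_\Q(\p^2)$ lies in all but finitely many of them.

\subsection{Rectifiable curves}

From here until the end of Section~\ref{sec:fields}, the field $\kk$ is algebraically closed. An irreducible curve $C\subset\p^2_\kk$ is rectifiable if and only if its local ring $\OO_{\p^2,C}$ is isomorphic to $\kk[u,z]_{(z)}$ as a $\kk$-algebra, since such an isomorphism extends to the fraction fields.

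A \emph{quadratic step} is a map $\alpha\circ\sigma\circ\beta$ with $\alpha,\beta\in\PGL_3(\kk)$. The only curves it contracts are three lines, and a line through one of its three base points is either contracted or sent onto a line. By the Noether--Castelnuovo theorem, which holds over algebraically closed fields of any characteristic \cite{Castelnuovo,Nagata}, every element of $\Bir_\kk(\p^2)$ is a composition of quadratic steps.

\begin{definition}
The \emph{level} of an irreducible curve $C\subset\p^2_\kk$ is the least $r\geq0$ for which there are quadratic steps $\psi_1,\ldots,\psi_r$ such that the successive images $C_0=C$, $C_i=\psi_i(C_{i-1})$ are all curves and $C_r$ is a line. The level is infinite if there is no such $r$.
\end{definition}

\begin{lemma}\label{lem:level}
Let $C\subset\p^2_\kk$ be an irreducible curve.
\begin{enumerate}
\item\label{it:level-contracted} If $C$ gets contracted in a sequence of $r$ quadratic steps, then its level is less than $r$.
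\item The curve $C$ is rectifiable if and only if its level is finite.
\item\label{it:level-image} If $C$ is not rectifiable, then every element of $\Bir_\kk(\p^2)$ sends it birationally onto a curve that is not rectifiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Just before the first step that contracts it, the image of $C$ is a line. This gives the first statement. The other two follow from it by writing a birational map as a composition of quadratic steps.
\end{proof}

\subsection{Base curves}

For an irreducible curve $C\subset\p^2_\kk$, let $\OO_{C,m}$ be the local ring of $\p^2_{R_m}$ at the generic point of $C$. The corresponding local ring of $\p^2_R$ is factorial and $\pi$ is prime in it, so $\OO_{C,m}$ is a subring of $R_m(x,y)$ for every $m$. Consequently, for $i\leq m$,
\begin{equation}\label{eq:saturated}
\OO_{C,m}\cap\pi^iR_m(x,y)=\pi^i\OO_{C,m}.
\end{equation}

\begin{definition}
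A map $\varphi\in\Bir_{R_m}(\p^2)$ is \emph{defined along $C$} if it can be written as $[f_0:f_1:f_2]$ with $f_i\in\OO_{C,m}$, one of them being a unit. Otherwise, $C$ is a \emph{base curve} of $\varphi$.
\end{definition}

\begin{lemma}\label{lem:composition}
If all base curves of $\varphi,\psi\in\Bir_{R_m}(\p^2)$ are rectifiable, then so are all base curves of $\psi\circ\varphi$.
\end{lemma}

\begin{proof}
Let $C$ be an irreducible curve that is not rectifiable. Then $\varphi$ gives a morphism $\Spec\OO_{C,m}\to\p^2_{R_m}$. By Lemma~\ref{lem:level}\ref{it:level-image}, the closed point is sent onto the generic point of a curve $C'$ that is not rectifiable. So the morphism factors through $\Spec\OO_{C',m}$, on which $\psi$ is defined.
\end{proof}

\section{Degenerations of rectifiable curves}\label{sec:degenerations}

A birational map that rectifies $D$ usually has bad reduction, and so do the quadratic steps in its decomposition. We therefore replace a component of the specialization by a valuation, and keep track of the whole sequence of its centers under repeated blow-ups.

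\subsection{Chains of coordinates}

\begin{lemma}\label{lem:chain}
Let $F$ be an algebraically closed field and $\Phi\in\Bir_F(\p^2)$. There are $t_0,\ldots,t_r\in F(x,y)$ such that
\[(t_0,t_1)=(x,y),\qquad(t_{r-1},t_r)=(\Phi^*x,\Phi^*y),\]
and $F(t_j,t_{j+1})=F(x,y)$ for $j=0,\ldots,r-1$.
\end{lemma}

\begin{proof}
The maps admitting such a chain are closed under composition, as one can pull back one chain and append it to the other. The exchange $(x,y)\mapsto(y,x)$ has the chain $x,y,x$. A birational map of the form $(x,y)\mapsto(x,y')$ has the chain $x,y,x,y'$. Composing these, we get all affine automorphisms and the maps $(1/x,y/x)$ and $(1/x,1/y)$. So we get $\PGL_3(F)$ and $\sigma$, and hence all of $\Bir_F(\p^2)$.
\end{proof}

\subsection{Blowing up along a valuation}

In this subsection we fix a valuation ring $W$ of $K(x,y)$ with the following properties:
\begin{equation}\label{eq:W}
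W\supset R,\qquad \mm_W=\pi W,\qquad \operatorname{trdeg}_\kk(W/\mm_W)=1.
\end{equation}
An element of $W$ is \emph{residually transcendental} if its class in $W/\mm_W$ is not in $\kk$.

We call an $R$-subalgebra $O\subset K(x,y)$ \emph{admissible} if it is a regular local ring of dimension $2$ dominated by $W$, such that $\pi\notin\mm_O^2$ and the residue field $\kappa(O)$ is transcendental over $\kk$. In this case $\mm_O=(\pi,z)$ for some $z$, and $z/\pi\in W$. Let $O^+$ be the localization of
\[O[\pi^{-1}\mm_O]=O[z/\pi]\simeq O[Z]/(\pi Z-z)\]
at its intersection with $\mm_W$. This is the quadratic transform of $O$ along $W$, in the sense of Zariski and Abhyankar \cite{Abhyankar}. The quotient of $O[z/\pi]$ by $\pi$ is the polynomial ring $\kappa(O)[Z]$. The center of $W$ in it is a maximal ideal, because $W/\mm_W$ is algebraic over $\kappa(O)$. Hence $O^+$ is again admissible.

\begin{definition}
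An admissible ring $O$ is \emph{straight} if the $\kk$-algebra $O/\pi O$ is isomorphic to $\kk[u,z]_{(z)}$. It is \emph{good} if all of the rings $O,O^+,O^{++},\ldots$ are straight.
\end{definition}

So a straight ring $O$ is good if and only if $O^+$ is good.

\begin{notation}\label{not:Otz}
Let $t\in W$ be residually transcendental, and let $z$ be such that $K(t,z)=K(x,y)$. The discrete valuation ring $B=R[t]_{(\pi)}$ is dominated by $W$. Consider the projective line over $B$ with coordinate $z$. The center of $W$ on it is a closed point of the special fiber $\p^1_{\kk(t)}$, and we write $O(t,z)$ for the local ring at this point. It is admissible.

If $z$ is residually transcendental too, then $O(t,z)=O(z,t)$, since both rings are the localization of $R[t,z]$ at the center of $W$.
\end{notation}

\begin{lemma}\label{lem:good}
Let $t\in W$ be residually transcendental, and assume that $K(t,z)=K(t,z')=K(x,y)$. Then $O(t,z)$ is good if and only if $O(t,z')$ is good.
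\end{lemma}

\begin{proof}
The coordinates $z$ and $z'$ differ by an element of $\PGL_2(K(t))$. By the theorem on elementary divisors, this group is generated by $\PGL_2(B)$ and $z\mapsto z/\pi$. An element of $\PGL_2(B)$ does not change the ring $O(t,z)$. So we can assume that $z'=z/\pi$.

Suppose first that $z\in\pi W$. Then $O(t,z)=B[z]_{(\pi,z)}$. This ring is straight, and $O(t,z)^+=O(t,z')$. So one of the two rings is good if and only if the other is.

Otherwise, $1/z\in W$, and so $1/z'=\pi/z\in\pi W$. The first case, applied to $1/z'$, compares $O(t,1/z')=O(t,z')$ with $O(t,1/z)=O(t,z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:specialization}}

\begin{proof}[Proof of Theorem~\ref{thm:specialization}]
Let $C$ be an irreducible component of the specialization of $D$. We can assume that $C$ is not a line, so that $x$ and $y$ restrict to non-constant functions on $C$. We are free to replace $K$ by a finite extension, and $R$ by a valuation ring of this extension that dominates $R$. The new ring is again a discrete valuation ring with residue field $\kk$, and the support of the specialization does not change.

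So we can assume that a map $\Phi\in\Bir_K(\p^2)$ sends $D$ onto a line, and that a chain $t_0,\ldots,t_r$ for $\Phi$ as in Lemma~\ref{lem:chain} is defined over $K$.

\smallskip
\textbf{Step 1: Moving the line.} Write $\Phi=[F_0:F_1:F_2]$ with coprime forms $F_i$. The curve $D$ is a component of $a_0F_0+a_1F_1+a_2F_2=0$ for some $a\in K^3$, and so $C$ is contained in the specialization of the latter curve. For $e$ large, this specialization does not change if we replace $a$ by any element of $a+\pi^eR^3$. This set is Zariski dense. Hence we can assume that $D$ is the preimage of a general line. In particular, each $t_j$ restricts to a non-constant rational function on $D$.

\smallskip
\textbf{Step 2: Choosing a valuation.} Take a valuation ring of $K(D)$ that dominates the local ring of the closure of $D$ at the generic point of $C$. Extend it to a valuation $w$ of $\overline K(D)$. The residue field of $w$ has transcendence degree $1$ over $\kk$.

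Fix $j$. As $\overline K(D)$ is finite over $\overline K(t_j)$, some $h\in\overline K(t_j)$ has a transcendental residue. On $\overline K(h)$, the valuation $w$ is the Gauss valuation, whose value group is the divisible group $w(\overline K^*)$. So this is also the value group of $w$ on the finite extension $\overline K(t_j)$. We can therefore write $h$ as a constant of value $0$ times a product of factors $((t_j-b)/c)^{\pm1}$ of value $0$, with $b,c\in\overline K$. One of these factors has a transcendental residue, and we replace $t_j$ by the corresponding function $(t_j-b)/c$. For $t_0=x$ and $t_1=y$ no change is needed.

We enlarge $K$ so that it contains all these constants, and take for $R$ the valuation ring of $w$ on $K$. Now every $t_j|_D$ has a transcendental residue.

In the coordinates $(t_{r-1},t_r)$, the curve $D$ is a line on which $t_r$ is not constant. So it has an equation
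\[z=t_{r-1}-\alpha t_r-\beta=0,\qquad\alpha,\beta\in K,\]
and $K(D)=K(t_r)$. Hence $w$ restricts on $K(D)$ to the Gauss valuation with respect to $t_r$, for which $\pi$ is a uniformizer. Let
\[W=\{f\in\OO_{\p^2_K,D}\mid w(f|_D)\geq0\}\]
be the composite valuation ring of $K(x,y)$. It satisfies \eqref{eq:W}, and all the $t_j$ are residually transcendental.

\smallskip
\textbf{Step 3: Going back along the chain.} For each $i\geq0$, the function $z/\pi^i$ vanishes on $D$, and so it lies in $\pi W$. Therefore $O(t_r,z/\pi^i)$ is straight, and its quadratic transform is $O(t_r,z/\pi^{i+1})$. This shows that $O(t_r,z)$ is good.

By Lemma~\ref{lem:good}, the ring $O(t_r,t_{r-1})=O(t_{r-1},t_r)$ is good. In the same way, if $O(t_j,t_{j+1})$ is good, then so is $O(t_j,t_{j-1})=O(t_{j-1},t_j)$. Thus $O(x,y)$ is good, and in particular it is straight. But $O(x,y)$ is the local ring of $\p^2_R$ at the generic point of $C$, and its quotient by $\pi$ is $\OO_{\p^2,C}$. Hence $C$ is rectifiable.
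\end{proof}

\section{Vector fields}\label{sec:fields}

The group $\Bir_\kk(\p^2)$ acts by conjugation on the space $\Der_\kk(\kk(x,y))$ of rational vector fields. Let $\Lie$ be the $\kk$-linear span of the orbit of $\partial_y$. It is invariant under $\Bir_\kk(\p^2)$, so a statement about $\Lie$ that holds in the coordinates $(x,y)$ holds in any pair of generators of $\kk(x,y)$. Our aim is the following:

\begin{proposition}\label{prop:span}
Every rational vector field on $\p^2_\kk$ whose polar curves are rectifiable lies in $\Lie$.
\end{proposition}

The idea of writing a vector field as a sum of integrable ones, and then correcting an automorphism order by order, is taken from the polynomial and holomorphic settings \cite{Anick,AndersenLempert,EMV}. The additional work here is to remove the poles.

\subsection{Polynomial vector fields}

\begin{lemma}\label{lem:polynomial}
The space $\Lie$ contains $f\partial_x+g\partial_y$ for all $f,g\in\kk(x)[y]$.
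\end{lemma}

\begin{proof}
Let $a,b$ be coprime integers. Set $v=x^{-a}y^{-b}$, and choose a monomial $u$ such that the exponents of $u$ and $v$ form a basis of $\Z^2$. We use $\partial_u,\partial_v$ for the partial derivatives in the coordinates $(u,v)$. The derivative with respect to $v$ in the coordinates $(uv,v)$ is $\partial_v-(u/v)\partial_u$. So $\Lie$ contains
\[v^{-1}\cdot v\partial_v\quad\text{and}\quad v^{-1}\cdot u\partial_u.\]
The fields $u\partial_u,v\partial_v$ span the same $\kk$-vector space as $x\partial_x,y\partial_y$. Hence $x^ay^b\cdot y\partial_y\in\Lie$. In other words, $x^iy^j\partial_y\in\Lie$ whenever $i$ and $j-1$ are coprime.

Now let $i,j\geq0$ with $j\neq1$. Choose $I\geq i$ coprime to $j-1$ such that $\binom Ii\neq0$ in $\kk$. In characteristic $p$, any large $I\equiv-1$ modulo $p^e(j-1)$ with $p^e>i$ will do, by Lucas' theorem. Using translations, we see that $\Lie$ contains $(x+c)^Iy^j\partial_y$ for all $c\in\kk$. As $\kk$ is infinite, it contains the coefficient of $c^{I-i}$, and so it contains $x^iy^j\partial_y$.

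For $j=1$, choose $J\in\{2,3\}$ that is non-zero in $\kk$, and take the coefficient of $c^{J-1}$ in $x^i(y+c)^J\partial_y$. Exchanging $x$ and $y$, we conclude that $\Lie$ contains all polynomial vector fields.

By partial fractions, it remains to consider $(x-c)^{-i}y^j\partial_x$ and $(x-c)^{-i}y^j\partial_y$. These fields are polynomial in the coordinates $(s,y)$ with $s=1/(x-c)$, because $\partial_x=-s^2\partial_s$.
\end{proof}

\subsection{Removing poles}

\begin{lemma}\label{lem:polarpart}
Let $L\subset\p^2_\kk$ be a line, $q\notin L$ a point, and $\xi$ a rational vector field. There exists $\eta\in\Lie$ such that $\xi-\eta$ has no pole along $L$, and every polar curve of $\eta$ other than $L$ is a line through $q$.
\end{lemma}

\begin{proof}
Choose affine coordinates $(x,z)$ in which $L$ is given by $z=0$, and the lines through $q$ are the lines $x=c$ and the line at infinity. Write $\xi=f\partial_x+g\partial_z$. Let $f_-,g_-\in\kk(x)[1/z]$ be the polar parts of $f,g$ in $\kk(x)((z))$, and set $\eta=f_-\partial_x+g_-\partial_z$. The statements on the poles hold by construction. With $y=1/z$ we have $\eta=f_-\partial_x-g_-y^2\partial_y$, which lies in $\Lie$ by Lemma~\ref{lem:polynomial}.
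\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
Let $\xi$ be a rational vector field whose polar curves are rectifiable. Let $r$ be the largest of their levels, with $r=0$ if there is no pole. We argue by induction on $r$, and for fixed $r$ on the number of polar curves of level $r$.

If $r=0$, all polar curves are lines. Choose a point $q$ on none of them, and apply Lemma~\ref{lem:polarpart} to each of these lines. After subtracting an element of $\Lie$, all polar curves of $\xi$ are lines through $q$. Take affine coordinates in which the lines through $q$ are the lines $x=c$ and the line at infinity. Then the coefficients of $\xi$ lie in $\kk(x)[y]$, and $\xi\in\Lie$ by Lemma~\ref{lem:polynomial}.

Assume that $r\geq1$, and let $C$ be a polar curve of level $r$. Choose quadratic steps
\[\p^2=P_0\overset{\psi_1}{\dashto}P_1\dashto\cdots\overset{\psi_r}{\dashto}P_r\]
such that the successive images $C_i$ of $C$ are curves and $C_r$ is a line. By the minimality of $r$, the curve $C_{r-1}$ is not a line. So $C_r$ contains no base point of $\psi_r^{-1}$. Let $q\in P_r$ be one of these base points. We apply Lemma~\ref{lem:polarpart} on $P_r$ to $C_r$, $q$ and $\xi$, and obtain $\eta\in\Lie$ such that $\xi-\eta$ has no pole along $C$.

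Let $\Gamma\neq C$ be a polar curve of $\eta$ on $P_0$. We show that its level is less than $r$. If $\Gamma$ gets contracted by one of the steps, this is Lemma~\ref{lem:level}\ref{it:level-contracted}. Otherwise, its image in $P_r$ is a polar curve of $\eta$ different from $C_r$, hence a line through $q$. Its image in $P_{r-1}$ is then a line as well, and again the level is less than $r$.

So $\xi-\eta$ has no polar curve of level larger than $r$, and it has fewer polar curves of level $r$ than $\xi$. By induction it lies in $\Lie$, and so does $\xi$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:lifting} and Corollary~\ref{cor:Lie}}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
\ref{it:generated}$\Rightarrow$\ref{it:lifts}: The map $\PGL_3(R)\to\PGL_3(R_m)$ is surjective, and $\sigma\in\Bir_R(\p^2)$.

\ref{it:lifts}$\Rightarrow$\ref{it:base}: Write a lift of $\varphi$ as $[F_0:F_1:F_2]$, where the $F_i$ are forms over $R$ without a common factor. A base curve $C$ of $\varphi$ is contained in the zero set of the reduction of each $F_i$. Choose a general $a\in R^3$ such that $a_0F_0+a_1F_1+a_2F_2$ is not divisible by $\pi$. This form defines the preimage of a general line, which is rectifiable, and its specialization contains $C$. So $C$ is rectifiable by Theorem~\ref{thm:specialization}.

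\ref{it:base}$\Rightarrow$\ref{it:generated}: Let $G$ be the group generated by $\PGL_3(R_m)$ and $\sigma$. By the two implications above, its elements satisfy \ref{it:base}. By Lemma~\ref{lem:composition}, we may therefore compose $\varphi$ with elements of $G$. Since $G$ surjects onto $\Bir_\kk(\p^2)$, we can assume that $\varphi$ is the identity modulo $\pi$.

Suppose that $\varphi$ is the identity modulo $\pi^i$, where $1\leq i<m$. There is a unique $\xi_\varphi\in\Der_\kk(\kk(x,y))$ such that
\[\varphi^*f\equiv f+\pi^i\,\xi_\varphi(\bar f)\pmod{\pi^{i+1}}\]
for all $f\in R_m(x,y)$, where $\bar f$ is the reduction of $f$ modulo $\pi$. The map $\varphi\mapsto\xi_\varphi$ takes compositions to sums. Conjugating $\varphi$ by an element of $\Bir_{R_m}(\p^2)$ conjugates $\xi_\varphi$ by its reduction modulo $\pi$.

Let $C$ be an irreducible curve that is not rectifiable. Its generic point lies in the affine plane, and $\varphi$ is defined there and fixes it. So $\varphi^*x$ and $\varphi^*y$ lie in $\OO_{C,m}$. By \eqref{eq:saturated}, the field $\xi_\varphi$ has no pole along $C$. Proposition~\ref{prop:span} gives $\xi_\varphi\in\Lie$.

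Consider now the fields $\xi_\psi$, where $\psi\in G$ is the identity modulo $\pi^i$. They form an additive group that is invariant under $\Bir_\kk(\p^2)$. This group contains $\kk\,\partial_y$, because $G$ contains the translations $(x,y+c\pi^i)$. So it contains $\Lie$, and there exists such a $\psi\in G$ with $\xi_\psi=\xi_\varphi$. Then $\psi^{-1}\circ\varphi$ is the identity modulo $\pi^{i+1}$. After finitely many steps we reach the identity, and hence $\varphi\in G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lie}]
A rational vector field $\xi$ defines the element $f\mapsto f+t\,\xi(f)$ of $\Bir_{\kk[t]/(t^2)}(\p^2)$, whose base curves are the polar curves of $\xi$. If $\xi$ is the velocity of a family, we apply Theorem~\ref{thm:lifting} to the local ring of the parameter curve. Conversely, if the polar curves are rectifiable, the theorem gives a lift to $\kk[t]_{(t)}$, that is, a family over a neighbourhood of $0$ in $\A^1$. As the line at infinity is rectifiable, the fields in question form $\mathcal A\,\partial_x\oplus\mathcal A\,\partial_y=\Der_\kk(\mathcal A)$.
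\end{proof}

\section{Birational maps over the integers}\label{sec:integers}

In this section, the residue field $\kk$ of $R$ need not be algebraically closed.

\subsection{Lifting from the residue field}

The next lemma follows the usual way of lifting a rational surface point by point. We give the proof because we need it for $R=\Z_{(p)}$, which is not henselian.

\begin{lemma}\label{lem:residue}
If $\kk$ is perfect, then $\Bir_R(\p^2)\to\Bir_\kk(\p^2)$ is surjective.
\end{lemma}

\begin{proof}
Let $\varphi\in\Bir_\kk(\p^2)$. There is a sequence $Z=Z_n\to\cdots\to Z_0=\p^2_\kk$ of blow-ups of closed points such that $\varphi$ induces a birational morphism $\eta\colon Z\to\p^2_\kk$.

We construct smooth projective $R$-schemes $\mathcal Z_i$ with special fiber $Z_i$, such that each closed point of $Z_i$ is the special fiber of a closed subscheme of $\mathcal Z_i$ that is finite \'etale over $R$. We start with $\mathcal Z_0=\p^2_R$. Given a closed point with residue field $\kk[T]/(g)$, choose a monic lift $\tilde g$ of $g$ and lift the affine coordinates of the point to $R'=R[T]/(\tilde g)$. The resulting map $\Spec R'\to\p^2_R$ is a closed immersion by Nakayama's lemma.

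Let $\mathcal Z_{i+1}$ be the blow-up of $\mathcal Z_i$ along such a lift $\Spec R'$ of the center of $Z_{i+1}\to Z_i$. The ring $R'$ is a discrete valuation ring, and the exceptional divisor is $\p^1_{R'}$. A closed point of $Z_{i+1}$ on this divisor lifts inside it, by the argument just given. Any other closed point lifts in $\mathcal Z_i$, and its lift is disjoint from $\Spec R'$ because their special fibers are disjoint. This completes the construction. Set $\mathcal Z=\mathcal Z_n$.

The group $\Pic(Z)$ is generated by the pull-backs of a line and of the exceptional curves. So $L=\eta^*\OO(1)$ extends to a line bundle $\mathcal L$ on $\mathcal Z$. As $H^1(Z,L)=H^1(\p^2,\OO(1))=0$, the three sections that define $\eta$ extend to $\mathcal L$. They have no common zero, by properness, and so they define a morphism $\mathcal Z\to\p^2_R$ that extends $\eta$. On the generic fiber its degree is $L^2=1$. This gives an element of $\Bir_R(\p^2)$ that reduces to $\varphi$.
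\end{proof}

\subsection{Removing bad reduction}

We use the standard trick of rescaling a map at a point where it is a local isomorphism; see for example \cite{BlancZimmermann}.

\begin{lemma}\label{lem:zoom}
Let $\Phi\in\Bir_K(\p^2)$. There exist $\alpha,\beta\in\PGL_3(K)$ such that $\beta\circ\Phi\circ\alpha$ lies in $\Bir_R(\p^2)$ and is the identity modulo $\pi$.
\end{lemma}

\begin{proof}
As $K$ is infinite, $\Phi$ is a local isomorphism at some $K$-point. After linear changes of coordinates in the source and the target, $\Phi$ fixes the origin and its differential there is the identity. So $\Phi=(f_1/g,f_2/g)$ for polynomials such that $g(0)=1$, and $f_1-x$ and $f_2-y$ have no terms of degree less than $2$. Consider $\pi^{-e}\Phi(\pi^ex,\pi^ey)$ for $e$ large. Its numerators and its denominator lie in $R[x,y]$ and reduce to $x$, $y$ and $1$.
\end{proof}

\begin{remark}
Let $R=\CC[[t]]$. By Theorem~\ref{thm:lifting}, the group generated by $\PGL_3(R)$ and $\sigma$ has the same image as $\Bir_R(\p^2)$ modulo every power of $t$. It is nevertheless a proper subgroup. Indeed, $K=\CC((t))$ has a Galois extension of degree $8$, and for such a perfect field Lamy and Zimmermann construct a non-trivial homomorphism from $\Bir_K(\p^2)$ whose kernel contains $\PGL_3(K)$ and $\sigma$ \cite{LamyZimmermann}. By Lemma~\ref{lem:zoom}, it is non-trivial on $\Bir_R(\p^2)$.
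\end{remark}

\begin{lemma}\label{lem:global}
Let $\Phi\in\Bir_\Q(\p^2)$, and let $S$ be a finite set of primes such that $\Phi\in\Bir_{\Z_{(\ell)}}(\p^2)$ for all $\ell\notin S$. There exist $\alpha,\beta\in\GL_3(\Z[S^{-1}])$ such that $\beta\circ\Phi\circ\alpha$ lies in $\Bir_\Z(\p^2)$ and is linear modulo every $\ell\in S$.
\end{lemma}

\begin{proof}
For $\ell\in S$, let $\alpha_\ell,\beta_\ell\in\GL_3(\Q)$ represent the maps given by Lemma~\ref{lem:zoom} for $R=\Z_{(\ell)}$. There is a lattice in $\Q^3$ whose localization is $\alpha_\ell\Z_{(\ell)}^3$ for $\ell\in S$, and $\Z_{(\ell)}^3$ for $\ell\notin S$. A basis of this lattice gives $\alpha\in\GL_3(\Z[S^{-1}])$ with $\alpha\in\alpha_\ell\GL_3(\Z_{(\ell)})$ for all $\ell\in S$. The same argument for the $\beta_\ell^{-1}$ gives $\beta\in\GL_3(\Z[S^{-1}])$ with $\beta\in\GL_3(\Z_{(\ell)})\beta_\ell$ for all $\ell\in S$. Then $\beta\circ\Phi\circ\alpha$ lies in $\Bir_{\Z_{(\ell)}}(\p^2)$ for every prime $\ell$, and its reduction is linear for $\ell\in S$.
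\end{proof}

\subsection{Proof of Theorem~\ref{thm:integers}}

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
Assume that $N$ is squarefree. Let $H$ be the image of $\Bir_\Z(\p^2)$ in
\[\Bir_{\Z/N\Z}(\p^2)=\prod_{p\mid N}\Bir_{\F_p}(\p^2).\]
The map $\SL_3(\Z)\to\SL_3(\Z/N\Z)$ is surjective. If $a$ is an integer coprime to $N$, then $(x,y)\mapsto((a+Ny)x,y)$ is birational modulo every prime, and it reduces to $(ax,y)$ modulo $N$. Hence $H$ contains $\prod_{p\mid N}\PGL_3(\F_p)$.

Let $p\mid N$ and $\varphi\in\Bir_{\F_p}(\p^2)$. By Lemma~\ref{lem:residue}, $\varphi$ has a lift $\Phi\in\Bir_{\Z_{(p)}}(\p^2)$. We apply Lemma~\ref{lem:global} to $\Phi$, with a set $S$ that contains the prime factors of $N/p$ and does not contain $p$. We obtain an element of $H$ whose component at $p$ lies in $\PGL_3(\F_p)\,\varphi\,\PGL_3(\F_p)$, and whose other components are linear. Composing with linear maps on both sides, we see that $H$ contains the element that is $\varphi$ at $p$ and the identity elsewhere. So $H$ is the whole group.

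Assume now that $p^m$ is the exact power of a prime $p$ dividing $N$, with $m\geq2$. Set $f=y^2-x^3+x$ if $p$ is odd, and $f=y^2+y+x^3$ if $p=2$. Modulo $p$, this is the equation of a smooth cubic, which is not rectifiable. Suppose that the map $(x,y)\mapsto(x,y+p/f)$ in $\Bir_{\Z/p^m\Z}(\p^2)$ lifts to $\Z$. Let $R$ be the ring of Witt vectors of $\overline\F_p$. By base change, the same map over $R_m$ lifts to $R$, and this contradicts Example~\ref{ex:nonliftable}. Since $\Bir_{\Z/p^m\Z}(\p^2)$ is a direct factor of $\Bir_{\Z/N\Z}(\p^2)$, the reduction map modulo $N$ is not surjective.
\end{proof}

\end{document}
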